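\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\Sbb}{{\mathbb S}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\qede}{\hfill$\lrcorner$}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sec}{Sec}

\begin{document}
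\title{K\"ahler--Einstein submanifolds with large Einstein constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact complex $n$-fold immersed in a complex projective
space, and assume that the induced metric is Einstein. It is conjectured
that $X$ is homogeneous. We prove this in every dimension when the
Einstein constant exceeds $3n/4$, in the normalization for which a linear
space has constant $n+1$. The only possibilities are linear spaces,
quadrics, the Grassmannian $\Gr(2,5)$ and the spinor tenfold, and the
Severi varieties show that the bound is optimal for this list. The proof
rests on a classification of the embedded Fano manifolds of index greater
than $3n/4$ whose codimension exceeds their coindex. For an arbitrary
Einstein constant we also prove a sharp inequality on the dimensions of
the osculating spaces, with equality exactly for Hermitian symmetric
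spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{}
Throughout, $X$ is a compact connected complex manifold of dimension
$n\ge 1$, and $\iota: X\to \Pbb(V)=\Pbb^{n+c}$ is a holomorphic immersion
whose image lies in no hyperplane. Here $V$ is a finite-dimensional
Hermitian vector space and $\Pbb(V)$ is its space of lines. We write
$L=\iota^*\cO(1)$, and we give $X$ the K\"ahler form
\[
\omega=\ddb\log\|s\|^2\,,
\]
where $s$ is any local holomorphic lift of $\iota$ to
$V\smallsetminus\{0\}$. We call $X$ a {\em K\"ahler--Einstein
submanifold\/} with constant $\lambda$ if $\Ric(\omega)=\lambda\omega$.
In this case $c_1(X)=\lambda c_1(L)$, and we set
\[
b:=n+1-\lambda\,.
\]
A linear space has $b=0$, and the quadric $\sum x_i^2=0$ has $b=1$.

Every flag manifold can be realized as a K\"ahler--Einstein submanifold.
It is conjectured that all K\"ahler--Einstein submanifolds are
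homogeneous; see \cite[Conjecture~4.3.3]{LZ}. The classification problem
goes back to Smyth \cite{Smyth} and Chern \cite{Chern}, who solved it for
hypersurfaces. Hano \cite{Hano} solved it for complete intersections, and
Tsukada \cite{Tsukada} in codimension two. Hulin \cite{Hulin00} proved
that $\lambda$ is always positive, so that $X$ is Fano. More recently, the
conjecture has been proved for toric manifolds by Huang \cite{Huang}, for
surfaces by Caib\u ar and Loi \cite{CL}, and for threefolds by Lee
\cite{Lee}, who also gives a criterion for homogeneity in all dimensions.

In terms of the Einstein constant, the classical pinching theorems of
Ogiue and Chen--Ogiue \cite{Ogiue,CO} show that $X$ is a linear space or
a quadric if $\lambda\ge n$. Our main result lowers this threshold to
$3n/4$, with no assumption on the dimension, the codimension, or the
symmetries of $X$.

\begin{theorem}\label{thm:main}
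Let $X$ be a K\"ahler--Einstein submanifold of dimension $n$ with constant
$\lambda>3n/4$. Then $X$ is homogeneous. Up to a unitary transformation,
$\iota$ is the standard embedding of one of the following:
\begin{enumerate}
\item[(a)] the projective space $\Pbb^n$, with $\lambda=n+1$;
\item[(b)] the quadric $Q^n\subseteq\Pbb^{n+1}$, with $\lambda=n$;
\item[(c)] the Grassmannian $\Gr(2,5)\subseteq\Pbb^9$, with $n=6$ and
$\lambda=5$;
\item[(d)] the spinor variety $\Sbb^{10}\subseteq\Pbb^{15}$, with $n=10$
and $\lambda=8$.
\end{enumerate}
\end{theorem}

The bound is optimal for this list, since the four Severi varieties have
$\lambda=3n/4$ (Example~\ref{ex:severi}). The number $b$ is the coindex
of the polarized Fano manifold $(X,L)$. Fano manifolds have been
classified only up to coindex $3$, whereas Theorem~\ref{thm:main} allows
$b$ to be as large as $(n+3)/4$. We do not settle the whole conjecture:
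for $\lambda\le 3n/4$ we obtain only the restrictions
in~\S\ref{sec:osc} and~\S\ref{sec:further}.

We also prove the following related statements.
\begin{enumerate}
\item[(i)] With four exceptions, an embedded Fano manifold of index
greater than $3n/4$ satisfies $c\le b$, as a complete intersection does;
\S\ref{ss:proof}.
\item[(ii)] On any K\"ahler--Einstein submanifold, the mean order of
vanishing of the linear forms at a general point is at most $n/\lambda$.
Equality characterizes Hermitian symmetric spaces; \S\ref{sec:osc}.
\item[(iii)] Theorem~\ref{thm:main} holds for germs of submanifolds;
\S\ref{ss:germs}.
\end{enumerate}

Theorem~\ref{thm:main} is proved in \S\ref{sec:gauss}. The Einstein
equation identifies the Gauss map of $X$ with its $b$-th Veronese map,
and a count of dimensions then shows that $c>b$, except for linear spaces
and quadrics. If $c>b$, every line in $X$ admits a hyperplane tangent to
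$X$ along the whole line. For large $\lambda$ there are too many lines for
this to be compatible with Zak's theorem on tangencies, outside a few
boundary cases.

\section{Gauss maps and tangent hyperplanes; proof of the main
theorem}\label{sec:gauss}

\subsection{The Gauss map}\label{ss:gauss}
We recall Calabi's rigidity principle \cite{Calabi}. Let $F$, $G$ be
holomorphic maps from a connected complex manifold to Hermitian vector
spaces, with $\|F\|^2=\|G\|^2$. Polarization gives
$\langle F(x),F(y)\rangle=\langle G(x),G(y)\rangle$ for all $x,y$.
Therefore $F(x)\mapsto G(x)$ extends to a linear isometry between the
spans of the two images. In particular, two nondegenerate immersions
inducing the same K\"ahler form differ by a unitary transformation.

The comparison between the Gauss map and a Veronese map, followed by a
dimension count, is the method used by Hano \cite{Hano} for complete
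intersections. To apply it in general we need the following classical
bound for the Hilbert function.

\begin{lemma}\label{lem:hilb}
Let $Z\subseteq\Pbb^{n+c}$ be an irreducible nondegenerate variety of
dimension $n$, with $c\ge1$, and let $h_Z$ be its Hilbert function. For
all $t\ge 1$,
\[
h_Z(t)\ge \varphi(t):=\binom{n+t}{n}+c\binom{n+t-1}{n}\,.
\]
\end{lemma}

\begin{proof}
Choose general homogeneous coordinates $x_0,\dots,x_n,y_1,\dots,y_c$.
Suppose that $p_0(x)+\sum_{i=1}^c p_i(x)y_i$ vanishes on $Z$, where $p_0$
is a form of degree $t$ and $p_1,\dots,p_c$ are forms of degree $t-1$.
For general $a\in\C^{n+1}$, consider the linear space
$\{x=\tau a\}\cong\Pbb^c$, with coordinates $\tau,y_1,\dots,y_c$. It meets
$Z$ in a finite set on which $\tau\ne0$. This set spans $\Pbb^c$, since a
general linear section of an irreducible nondegenerate variety is
nondegenerate. The linear form $p_0(a)\tau+\sum p_i(a)y_i$ vanishes on
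it, so all $p_i(a)$ are zero. Hence all $p_i$ are zero. The space of
tuples $(p_0,\dots,p_c)$ has dimension $\varphi(t)$.
\end{proof}

\begin{prop}\label{prop:gauss}
Let $X$ be a K\"ahler--Einstein submanifold whose constant $\lambda$ is a
positive integer. Then $\iota$ is an embedding, and one of the following
holds: $X=\Pbb^n$ and $c=b=0$; $X$ is a quadric and $c=b=1$; or
$1\le b<c$.
\end{prop}

\begin{proof}
Let $z_1,\dots,z_n$ be coordinates on a small ball in $X$, let $s$ be a
lift of $\iota$ on this ball, and set
\[
\gamma=s\wedge\frac{\partial s}{\partial z_1}\wedge\dots\wedge
\frac{\partial s}{\partial z_n}\in{\textstyle\bigwedge^{n+1}}V\,.
\]
This is a lift of the Gauss map. The determinant of the metric in these
coordinates is $\|\gamma\|^2/\|s\|^{2(n+1)}$. The Einstein equation is
therefore
\[
\ddb\log\|\gamma\|^2=b\,\ddb\log\|s\|^2\,.
\]
The left-hand side is semipositive, so $b\ge0$. If $b=0$, the Gauss map is
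constant and $X=\Pbb^n$.

Assume $b\ge1$; then $c\ge1$. We have
$\|\gamma\|^2=\|u\,s^{\otimes b}\|^2$ for a nowhere vanishing holomorphic
function $u$. By rigidity there is a linear map
$T:\Sym^bV\to\bigwedge^{n+1}V$, isometric on the span of the vectors
$s^{\otimes b}$, such that
\begin{equation}\label{eq:T}
\gamma=u\,T(s^{\otimes b})\,.
\end{equation}
By analytic continuation, the span in question contains $v^{\otimes b}$
whenever $[v]\in\iota(X)$, and the tangent space at any $p\in X$ with
$\iota(p)=[v]$ has Pl\"ucker vector $T(v^{\otimes b})\neq0$.

Suppose $\iota(p)=\iota(p')$. The two branches then have the same tangent
space, so in suitable affine coordinates $(z,w)\in\C^n\times\C^c$ they
are graphs of functions $w=f(z)$ with the same value at $z=0$.
By~\eqref{eq:T}, both functions satisfy one system
$\partial f/\partial z=\Phi(z,f)$, where the entries of $\Phi$ are ratios
of coordinates of $T(v^{\otimes b})$ and are holomorphic near the point.
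By uniqueness of solutions the branches coincide. Thus $\iota(X)$ is a
submanifold, and $X\to\iota(X)$ is a Riemannian covering. Since $\iota(X)$
has positive Ricci curvature, it is Fano, hence simply connected. So
$\iota$ is an embedding.

The vectors $s^{\otimes b}$ span a space of dimension $h_X(b)$, on which
$T$ is injective. By Lemma~\ref{lem:hilb},
\[
\varphi(b)\le h_X(b)\le\binom{n+c+1}{n+1}\,.
\]
On the other hand, $\varphi$ is strictly increasing, and
\[
\varphi(c)-\binom{n+c+1}{n+1}
=c\binom{n+c-1}{n}-\binom{n+c}{n+1}
=\frac{n(c-1)}{n+1}\binom{n+c-1}{n}\,.
\]
Hence $b\ge c$ forces $b=c=1$. In that case $X$ is a hypersurface, of
degree $b+1=2$ by adjunction.
\end{proof}

\subsection{Hyperplanes tangent along lines}\label{ss:lines}
No metric is involved in this subsection. Let $X\subseteq\Pbb^{n+c}$ be
a nondegenerate submanifold with $c\ge1$. The {\em contact locus\/} of a
hyperplane is the set of points at which it is tangent to $X$. Zak's
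theorem on tangencies \cite[Chapter~I]{Zak} states that every contact
locus has dimension at most $c-1$. The {\em dual defect\/} of $X$ is the
dimension of the contact locus of a general tangent hyperplane.

\begin{prop}\label{prop:lines}
Assume that $X$ is covered by lines, and that $-K_X=(n+1-b)L$ with
$1\le b<c$. Then
\[
n\le c+2b-1\,.
\]
If equality holds, then the dual defect of $X$ is $c-1$.
\end{prop}

\begin{proof}
Fix a general point $x\in X$. All lines in $X$ through $x$ are free. They
are therefore parametrized by a nonempty smooth projective scheme
$\cL_x$, of pure dimension $(n+1-b)-2=n-1-b$;
cf.~\cite[\S II.3]{Kollar}. The hyperplanes tangent to $X$ at $x$ form a
space $\Pbb^{c-1}$. Consider the closed subset
\[
I=\{(\ell,H)\in\cL_x\times\Pbb^{c-1}\;:\;
H\text{ is tangent to $X$ at every point of }\ell\}\,.
\]

Let $\cN$ be the normal bundle of $X$. Then $\cN^*(1)$ is the subbundle of
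$V^*\otimes\cO_X$ whose fiber at a point consists of the linear forms
vanishing on the tangent space there. By adjunction $\det\cN=(b+c)L$. So
for $\ell\in\cL_x$ the bundle $\cN^*(1)|_\ell$ has rank $c$ and degree
$-b$, and Riemann--Roch gives
\[
h^0(\ell,\cN^*(1)|_\ell)\ge c-b>0\,.
\]
Sections of this bundle are constant as maps $\ell\to V^*$, and the
nonzero ones define hyperplanes tangent along $\ell$. Thus $I\to\cL_x$ is
surjective, with fibers of dimension at least $c-b-1$, and
\begin{equation}\label{eq:lower}
\dim I\ge n+c-2b-2\,.
\end{equation}

If the fiber of $I\to\Pbb^{c-1}$ over $H$ has dimension $e\ge0$, then the
corresponding lines sweep out a cone of dimension $e+1$ in the contact
locus of $H$. Zak's theorem gives $e\le c-2$. Therefore
\begin{equation}\label{eq:upper}
\dim I\le (c-1)+(c-2)\,,
\end{equation}
and the inequality follows from \eqref{eq:lower} and \eqref{eq:upper}.

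If $n=c+2b-1$, then \eqref{eq:upper} is an equality. So $I\to\Pbb^{c-1}$
is surjective with general fiber of dimension $c-2$, and a general
hyperplane tangent at $x$ has contact locus of dimension $c-1$. As $x$ is
general, this is the dual defect.
\end{proof}

\subsection{Proof of the main theorem}\label{ss:proof}
Let $\Sec X$ be the secant variety of a nondegenerate submanifold
$X\subseteq\Pbb^{n+c}$, and let $\delta=2n+1-\dim\Sec X$ be its
{\em secant defect.\/} One says that $X$ is {\em conic-connected\/} if two
general points lie on a conic in $X$. If $\delta>0$ and two general points
lie on a quadric of dimension $\delta$ contained in $X$, then $X$ is an
{\em LQEL manifold.\/} We will use the following results.

\begin{enumerate}
\item[(F1)] Suppose $-K_X=\lambda L$ with $\lambda$ an integer. If
$\lambda=n+1$ or $\lambda=n$, then $X$ is a linear space or a quadric
hypersurface, respectively \cite{KO}. If $\lambda>(n+2)/2$, then $X$ has
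Picard number one \cite{Wis}.
\item[(F2)] If $\Pic X=\Z L$ and $-K_X=\lambda L$ with $\lambda>2n/3$,
then $X$ is conic-connected \cite[Theorem~3.14]{HK}.
\item[(F3)] If $X$ is conic-connected and $C$ is a general conic through
two general points, then $-K_X\cdot C\le n+\delta$. If equality holds,
then $X$ is an LQEL manifold \cite[Proposition~3.2]{IR08}.
\item[(F4)] If $\delta>n/2$, then $\Sec X=\Pbb^{n+c}$. If $n>2(c-1)$, then
$X$ is linearly normal \cite[Chapter~II]{Zak}.
\item[(F5)] An LQEL manifold with $n/2<\delta<n$ is
$\Pbb^1\times\Pbb^2\subseteq\Pbb^5$, $\Gr(2,5)\subseteq\Pbb^9$,
$\Sbb^{10}\subseteq\Pbb^{15}$, or a general hyperplane section of one of
the last two \cite[Corollary~3.1]{Russo}.
\item[(F6)] If $X$ has dual defect $k>0$ and is not a scroll, then
$k\le(n+2)/3$, with equality only for $\Sbb^{10}$ \cite{IR14}.
\item[(F7)] Suppose $\Pic X=\Z L$ and $-K_X=(n-2)L$, with $n\ge3$, and
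write $L^n=2g-2$. Then $h^0(X,L)=n+g-1$, and $g=6$ implies $n\le6$
\cite{Mukai}.
\end{enumerate}

A nondegenerate complete intersection of degrees $d_1,\dots,d_c$ has
$b=\sum(d_i-1)\ge c$. The next statement says that, for large index, this
inequality almost always holds. It is the algebraic core of the paper.

\begin{theorem}\label{thm:fano}
Let $X\subseteq\Pbb^{n+c}$ be a nondegenerate submanifold of dimension
$n\ge2$, with $-K_X=\lambda L$ for an integer $\lambda>3n/4$. Then
$c\le n+1-\lambda$, unless $X$ is $\Gr(2,5)\subseteq\Pbb^9$,
$\Sbb^{10}\subseteq\Pbb^{15}$, or a general hyperplane section of one of
these.
\end{theorem}

\begin{proof}
By Mori's theorem \cite{Mori}, every point of the Fano manifold $X$ lies
on a rational curve $C$ with $-K_X\cdot C\le n+1$. Since
$2\lambda>3n/2\ge n+1$, such a curve is a line. So $X$ is covered by
lines, and $b=n+1-\lambda\ge0$.

Assume that $c>b$. Then $b\ge2$ by (F1). The hypothesis $\lambda>3n/4$
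amounts to
\begin{equation}\label{eq:range}
n\ge 4b-3\,.
\end{equation}
In particular $n\ge5$ and $\lambda>(n+2)/2$. As $X$ contains a line, (F1)
gives $\Pic X=\Z L$. By (F2) and (F3),
\[
\delta\ge 2\lambda-n=n+2-2b>n/2\,.
\]
So $\Sec X$ fills the ambient space by (F4), and
\begin{equation}\label{eq:codim}
c=n+1-\delta\le 2b-1\,.
\end{equation}

Suppose first that $c=2b-1$. Then $\delta=2\lambda-n$, so $X$ is an LQEL
manifold by (F3). We have $n/2<\delta<n$ and $n\ge5$, and (F5) shows that
$X$ is one of the four listed varieties.

It remains to exclude the case $c\le2b-2$. Here
Proposition~\ref{prop:lines} and \eqref{eq:range} give
\[
4b-3\le n\le c+2b-1\le 4b-3\,.
\]
Hence $n=4b-3$ and $c=2b-2$, and the dual defect is $k=c-1=2b-3$. From
$c>b$ we get $b\ge3$. The manifold $X$ is nonlinear of Picard number one,
so it is not a scroll, and it is not $\Sbb^{10}$ because $n$ is odd. By
(F6),
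\[
3(2b-3)<n+2=4b-1\,,
\]
that is, $b<4$. Thus $b=3$, $n=9$ and $c=4$. By (F4), $X$ is linearly
normal, so $h^0(X,L)=14$. Now (F7) gives $g=6$ and $n\le6$, a
contradiction.
\end{proof}

We can now deduce Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\lambda>0$, the manifold $X$ is Fano. If $n=1$, then $X=\Pbb^1$ and
$\deg L=2/\lambda<3$, so $X$ is a line or a conic.

Let $n\ge2$. A rational curve $C$ with $-K_X\cdot C\le n+1$ satisfies
$L\cdot C=1$, because $2\lambda>n+1$. Hence $\lambda=-K_X\cdot C$ is an
integer. The Picard group of a Fano manifold is torsion-free, so
$-K_X=\lambda L$. By Proposition~\ref{prop:gauss}, $\iota$ is an
embedding, and either $X$ is a linear space or a quadric, or $c>b$. In
the last case $X$ is one of the four varieties in
Theorem~\ref{thm:fano}.

The general hyperplane sections of $\Gr(2,5)$ and of $\Sbb^{10}$ are
non-homogeneous horospherical varieties of Picard number one, and their
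automorphism groups are not reductive; see \cite{Pasquier}, and also
\cite{FH}. By Matsushima's theorem \cite{Matsushima} they carry no
K\"ahler--Einstein metric.

Thus $(X,L)$ is one of the polarized manifolds in (a)--(d). The standard
embedding of each of these induces a homogeneous K\"ahler--Einstein
metric in the class of $\omega$. The two metrics differ by an
automorphism of $X$, by the uniqueness theorem of Bando and Mabuchi
\cite{BM}. Calabi's rigidity then identifies the two embeddings.
\end{proof}

\begin{remark}\label{rem:hartshorne}
By \eqref{eq:range} and \eqref{eq:codim}, the manifolds in
Theorem~\ref{thm:fano} lie in or next to the range $n>2c$ in which
Hartshorne's conjecture predicts a complete intersection. If $X$ is cut
out scheme-theoretically by quadrics, that conjecture is a theorem of
Ionescu and Russo \cite{IR13}. Their proof also studies the lines through
a general point, and has $\Gr(2,5)$ and $\Sbb^{10}$ as its boundary cases.
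Theorem~\ref{thm:fano} makes no assumption on the equations of $X$. It
yields only the numerical consequence $c\le b$ of being a complete
intersection, but by Proposition~\ref{prop:gauss} this suffices for our
purpose.
\qede\end{remark}

\section{Osculating spaces}\label{sec:osc}

In this section the constant $\lambda>0$ is arbitrary. View $W=V^*$ as a
space of sections of $L$, and filter it by the order of vanishing at a
general point of $X$. Let $r_k$ be the dimension of the $k$-th graded
piece. Thus $r_0=1$, $r_1=n$, and $\sum_{k\ge2}r_k=c$. The {\em mean order
of vanishing\/} is
\[
m(X):=\frac1{\dim W}\sum_k k\,r_k\,.
\]

\begin{theorem}\label{thm:osc}
Let $X$ be a K\"ahler--Einstein submanifold with constant $\lambda$. Then
\[
m(X)\le n/\lambda\,,
\]
and equality holds if and only if $(X,\omega)$ is a Hermitian symmetric
space.
\end{theorem}

An asymptotic version of this inequality, for high powers of $L$,
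underlies Fujita's bound on the volume of K\"ahler--Einstein Fano
manifolds \cite{Fujita}. Lee \cite[Theorem~1.2]{Lee} characterizes
homogeneity through a different invariant, the weighted orders of
vanishing of the polarized metric on $X\times\overline X$.

\begin{proof}
We compute degrees of sheaves against $L^{n-1}$, normalized so that $L$
has degree $1$. Let $\cF^0=W\otimes\cO_X$, and for $k\ge1$ let $\cF^k$ be
the kernel of the map from $\cF^0$ to the bundle $J^{k-1}L$ of jets of
order $k-1$. Then $\cF^k=0$ for large $k$, and taking leading terms gives
inclusions
\[
\cG^k:=\cF^k/\cF^{k+1}\hookrightarrow\Sym^k\Omega_X\otimes L\,,
\qquad \operatorname{rank}\cG^k=r_k\,.
\]
As $\omega$ is Einstein, the bundle $\Sym^k\Omega_X\otimes L$ is
Hermite--Einstein, of slope $1-k\lambda/n$. By the Kobayashi--L\"ubke
theorem \cite[\S V.8]{Kobayashi}, a nonzero subsheaf has at most this
slope, and in case of equality it agrees generically with a parallel
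subbundle. Therefore
\begin{equation}\label{eq:slope}
0=\sum_k\deg\cG^k\le\sum_k r_k\Bigl(1-\frac{k\lambda}n\Bigr)\,,
\end{equation}
which is the stated inequality.

Suppose that $X$ is Hermitian symmetric. By rigidity its holomorphic
isometries extend to $\Pbb(V)$, so each $\cG^k\otimes L^{-1}$ is an
invariant subbundle of $\Sym^k\Omega_X$. Parallel transport along a
geodesic is induced by isometries. Hence these subbundles are parallel,
and \eqref{eq:slope} is an equality.

Conversely, suppose that equality holds. Since $X$ is simply connected, it
has a de Rham decomposition $X=\prod X_i$. Each factor, viewed as a slice
of $X$, is a K\"ahler--Einstein submanifold of its linear span, with
constant $\lambda$. By rigidity, $\iota$ is the Segre product of these
immersions. So $W$ is the tensor product of the corresponding filtered
spaces, and $m(X)=\sum m(X_i)$. Equality must then hold for each factor,
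and we may assume that $X$ is irreducible.

By Berger's theorem \cite[Chapter~10]{Besse}, and since $\lambda\ne0$,
either $X$ is symmetric or its holonomy group is $U(n)$. In the second
case $\Sym^k\Omega_X$ has no nonzero proper parallel subbundle, so each
$\cG^k$ is zero or has full rank. Let $t\ge1$ be the largest index with
$\cG^t\ne0$.

We claim that $\cG^k\ne0$ for all $k\le t$. The derivative of a local
section of $\cF^{k+1}$ lies in $\cF^k$. So if $\cF^k=\cF^{k+1}$ for some
$k\ge1$, then $\cF^k$ is generically a constant subspace of $W$. Its
elements vanish at a general point of $X$, whence $\cF^k=0$ and $k>t$.

It follows that $W\otimes\cO_X\to J^tL$ is an injective map between
bundles of the same rank. Both have degree zero, by equality
in~\eqref{eq:slope}, so the map is an isomorphism. Then
$\Sym^t\Omega_X\otimes L$ is a subbundle of a trivial bundle, and
$\Sym^tTX\otimes L^{-1}$ is globally generated. Thus $TX$ is ample, and
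$X\cong\Pbb^n$ by \cite{Mori}. Its K\"ahler--Einstein metric is symmetric
by \cite{BM}.
\end{proof}

Since $\sum k\,r_k\ge n+2c$, we obtain a bound on the codimension.

\begin{corol}\label{cor:codim}
Let $X$ be a K\"ahler--Einstein submanifold with constant $\lambda>n/2$.
Then
\[
c\le\frac{n(n+1-\lambda)}{2\lambda-n}\,.
\]
If equality holds, then $X$ is Hermitian symmetric.
\end{corol}

\begin{example}\label{ex:severi}
The bound in Corollary~\ref{cor:codim} is attained by all the varieties
in Theorem~\ref{thm:main}. For $\lambda=3n/4$ it reads $c\le n/2+2$, and
it is attained by the four Severi varieties with their invariant metrics:
\[
\begin{array}{c|cccc}
X & v_2(\Pbb^2) & \Pbb^2\times\Pbb^2 & \Gr(2,6) & E_6/P_1\\ \hline
n & 2 & 4 & 8 & 16\\
c & 3 & 4 & 6 & 10\\
\lambda & 3/2 & 3 & 6 & 12
\end{array}
\]
So the list in Theorem~\ref{thm:main} is no longer complete at
$\lambda=3n/4$.
\qede\end{example}

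\section{Further consequences}\label{sec:further}

\subsection{Germs of submanifolds}\label{ss:germs}
Compactness can be dropped from Theorem~\ref{thm:main}.

\begin{corol}
Let $M$ be a connected complex $n$-fold, not necessarily complete,
immersed in a finite-dimensional complex projective space. If the induced
metric is Einstein with constant $\lambda>3n/4$, then the image of $M$
is, up to a unitary transformation of its span, an open subset of one of
the varieties in Theorem~\ref{thm:main}.
\end{corol}

\begin{proof}
By Hulin's continuation theorem \cite[Proposition~4.5]{Hulin96}, a germ of
a complex Einstein submanifold of projective space with positive constant
extends to a complete immersed one. The extension is compact by Myers'
theorem, so Theorem~\ref{thm:main} applies to it. The assertion for $M$
follows by analytic continuation.
\end{proof}

\subsection{Smaller Einstein constants}
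Below the threshold $3n/4$, the preceding results confine the codimension
of a possible counterexample to the conjecture to an explicit interval.

\begin{corol}
Let $X$ be a non-homogeneous K\"ahler--Einstein submanifold with constant
$\lambda>(n+1)/2$. Then $\lambda$ is an integer, $\lambda\le3n/4$, and
\[
\max\{\,n+2-\lambda,\;2\lambda-n-1\,\}\le c<
\frac{n(n+1-\lambda)}{2\lambda-n}\,.
\]
\end{corol}

\begin{proof}
As $2\lambda>n+1$, every point of $X$ lies on a rational curve of
$L$-degree one, and $\lambda$ is an integer. By
Proposition~\ref{prop:gauss}, $X$ is embedded and $c\ge b+1=n+2-\lambda$.
Proposition~\ref{prop:lines} then gives $c\ge n+1-2b=2\lambda-n-1$. The
upper bounds on $\lambda$ and $c$ are Theorem~\ref{thm:main} and
Corollary~\ref{cor:codim}.
\end{proof}

\end{document}
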